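\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathrm F}

\begin{document}

\title{Malnormal subgroups of groups of type $\F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated recursively presented group $G$ is an undistorted malnormal subgroup, with the congruence extension property, of a group of type $\F_\infty$ whose word problem has the same Turing degree as that of $G$. This extends Wagner's malnormal Higman embedding theorem from finite presentability to all higher finiteness properties. An arbitrary finitely generated group has such an embedding into a group of type $\FP_\infty$. We also show that a Higman embedding can be made malnormal at a polynomial cost in the Dehn function, which refines a theorem of Birget, Ol'shanskii, Rips and Sapir.
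\end{abstract}

\maketitle

\section{Introduction}

Higman's embedding theorem identifies the finitely generated subgroups of finitely presented groups. Refinements of it either control how the subgroup sits in the ambient group or improve the finiteness properties of the ambient group. Our main result does both.

\begin{thmA}
A finitely generated group $G$ is recursively presented if and only if it embeds in a group $H$ so that:
\begin{enumerate}
\item $H$ is of type $\F_\infty$;
\item $G$ is malnormal in $H$;
\item $G$ has the congruence extension property in $H$;
\item $G$ is undistorted in $H$;
\item the word problems of $G$ and $H$ have the same Turing degree.
\end{enumerate}
\end{thmA}

Wagner \cite{W1} proved this with ``finitely presented'' in (1) and with only decidability preserved in (5). Condition (1) cannot in general be strengthened to a finite classifying space, since $G$ may have torsion.

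\begin{corB}
\begin{enumerate}[label=(\alph*)]
\item Let $\ell$ be a computable length function, in the sense of \cite{W1}, on a countable group $G$. Then $G$ has an embedding satisfying (1)--(3) for which the restriction of $|\cdot|_H$ to $G$ is equivalent to $\ell$.
\item There is a single group of type $\F_\infty$ in which every finitely generated recursively presented group has an embedding satisfying (2)--(4).
\end{enumerate}
\end{corB}

The proof of Theorem A does not use \cite{W1}. It has two stages, each of independent interest. The first controls the Dehn function $\delta$, which the construction of \cite{W1} does not keep polynomial.

\begin{thmC}
Let $G$ be a finitely generated subgroup of a finitely presented group $J$. Then $G$ has an embedding satisfying (2)--(4) into a finitely presented group $H$ whose word problem is Turing reducible to that of $J$, and such that for some constant $c$
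\[\delta_H(n)\le cn^c\bigl(1+\delta_J(cn)\bigr)\qquad(n\ge1).\]
In particular, the word problem of a finitely generated group is in NP if and only if the group has an embedding satisfying (2)--(4) into a finitely presented group with polynomially bounded Dehn function.
\end{thmC}

\begin{thmD}
Every finitely generated group $G$ has an embedding satisfying (2)--(5) into a group $H$ of type $\FP_\infty$. If $G$ is finitely presented, then $H$ can be taken to be of type $\F_\infty$.
\end{thmD}

We do not know whether one group can satisfy both (1) and the Dehn function bound of Theorem C.

\subsection{Background}

A subgroup $G\le H$ is \emph{malnormal} if $h^{-1}Gh\cap G=1$ for all $h\in H\setminus G$. It has the \emph{congruence extension property} (CEP) if each normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $H$. For finitely generated groups, $G$ is \emph{undistorted} if the word lengths $|\cdot|_G$ and $|\cdot|_H$ are equivalent on $G$, that is, agree up to multiplicative constants. All three relations are transitive.

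A group is of type $\F_n$ if it has a classifying space with finite $n$-skeleton. It is of type $\FP_n$ if $\Z$ has a projective resolution over its group ring that is finitely generated in degrees at most $n$. Types $\F_\infty$ and $\FP_\infty$ require this for all $n$.

We use two refinements of Higman's theorem \cite{Hi}.
\begin{itemize}
\item Clapham \cite{Cl}: a finitely generated recursively presented group embeds in a finitely presented group whose word problem has the same Turing degree.
\item Birget, Ol'shanskii, Rips and Sapir \cite{BORS}: a finitely generated group has word problem in NP if and only if it embeds in a finitely presented group with polynomially bounded Dehn function. This is needed only for the last sentence of Theorem C.
\end{itemize}
Undistorted Higman embeddings are due to Ol'shanskii \cite{Ol}. Wagner \cite{W2} improved the bounds of \cite{BORS} and added the CEP, though not malnormality.

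Higher finiteness was achieved only recently. Leary \cite{Le} embedded every countable group in a group of type $\FP_2$. Fournier-Facio and Zaremsky \cite{FZ} reduced the $\F_n$ problem to a homological one, and showed that Higman's rope trick does not reach $\FP_3$. Bartholdi and Mikhailov \cite{BM} obtained embeddings into groups of type $\FP_n$ and $\F_n$ for each finite $n$. OpenAI \cite{OA1} constructed a group of type $\F_\infty$ containing all finitely presented groups, and an appendix to \cite{BM} deduces that every countable group embeds in a group of type $\FP_\infty$. These proofs pass through a universal group, so they do not preserve the word problem. OpenAI \cite{OA2} also embedded every finitely generated group with decidable word problem in a simple group of type $\F_\infty$. That gives (1) and (5) in the decidable case, but simplicity excludes (3) in general. To our knowledge, none of (2), (3), (4) was previously known together with type $\F_3$.

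\subsection{Proof of Corollary B}

Corollary B of \cite{W1} is statement (a) with a finitely presented target. Applying Theorem A to that target proves (a).

For (b), let $C=G_1*G_2*\cdots$ be the free product of the groups given by an effective list of all finite presentations, with generators $c_1,c_2,\dots$. Put $u_i=b^{-i}ab^i$ in the free group $F(a,b)$ and, following \cite{HNN}, let
\[V=\gen{C*F(a,b),\,t\mid t^{-1}u_it=c_iu_i\ (i\ge1)}.\]
This group is generated by $a,b,t$ and is recursively presented. Both associated subgroups project injectively to $F(a,b)$, so each $G_j$ is malnormal in $V$ by Lemma \ref{trees}(c) below. For $N\triangleleft G_j$, replacing $C$ by $G_j/N$ gives a quotient of $V$ containing $G_j/N$. This proves the CEP.

Now take the quotient with $N=1$. Measure length in $G_j*F(a,b)$ by giving $b$ weight $0$ and giving $a$, the $c_i$ and the $c_iu_i$ weight $1$. On $G_j$ this is the word length. On each associated subgroup it is the word length in the given basis, as one sees by counting the letters $a^{\pm1}$ in the projection to $F(a,b)$. By Lemma \ref{trees}(a), $G_j$ is undistorted in this quotient, and hence in $V$. Finally, apply Theorem A to $V$. By Theorem A again, every finitely generated recursively presented group embeds in some $G_j$ with (2)--(4). \qed

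\subsection{Approach}

The basic object is a \emph{flow group}. It is generated by copies of a group $B$ placed on the edges of an oriented graph, subject to a conservation law at each vertex. Conservation forces the flow through a dangling half-edge to vanish. This idea is due to Bartholdi and Mikhailov \cite{BM}, who use a trivalent graph; the underlying relations go back to the mitoses of Baumslag, Dyer and Heller \cite{BDH}.

We use vertices with at least two incoming and two outgoing edges. This yields a rewriting procedure that never duplicates an element of $B$, which is what controls distortion and the word problem. A twisted flow group over the octahedron turns any Higman embedding into an undistorted one. A variant of the rope trick then adds the CEP, and a threefold fibre product adds malnormality.

For Theorem D we replace the universal group of \cite{BM,OA1} by a self-similar version of Rips's construction \cite{Ri}. It produces a group containing its own flow group, whose word problem is solved by recursion on length. That the resulting ascending HNN extension is of type $\FP_\infty$ is the controlled-filling argument of \cite{OA1}, applied to flow relations as in \cite{BM}. We include a proof. Malnormality comes from running the construction a second time, as an extension of the group obtained the first time.

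\subsection{Organization of the article}

Section 2 collects preliminary lemmas, and Section 3 studies flow groups. Section 4 proves Theorem C. Section 5 gives the main construction, whose properties are established in Sections 6 and 7. Theorems D and A are deduced in Section 8.

\section{Preliminaries}

\subsection{Relations and graphs of groups}

A \emph{relation} of a finitely generated group $Q$ is a word representing $1$. Let $Q_1,\dots,Q_m$ be finitely generated subgroups of $Q$. A set of relations of $Q$ \emph{reduces to} the relations of the $Q_i$ if there are a finite set $\mathcal F$ of relations of $Q$ and a constant $c$ with the following property. Each member of length $n$ is freely equal to a product of at most $cn^c$ conjugates of words, each of which is in $\mathcal F$ or is a relation of some $Q_i$ of length at most $cn$. Reduction is transitive. If all relations of $Q$ reduce to those of finitely presented groups $Q_i$, then $Q$ is finitely presented and
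\[\delta_Q(n)\le c'n^c\bigl(1+\max_i\delta_{Q_i}(cn)\bigr)\]
for some $c'$.

For finitely presented $Q$ and $J$, write $Q\preceq J$ if the word problem of $Q$ is Turing reducible to that of $J$ and $\delta_Q(n)\le cn^c(1+\delta_J(cn))$ for some $c$. This relation is transitive, and $J*J\preceq J$ and $J\times J\preceq J$.

A \emph{seminorm} on a group is a nonnegative subadditive function $\ell$ with $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$. We call it a \emph{norm} if it is equivalent to the word length for a finite generating set.

\begin{lemma}\label{trees}
Let $Q$ be an amalgam of two groups or an HNN extension.
\begin{enumerate}[label=(\alph*)]
\item Seminorms on the vertex groups that agree under the edge identification extend to a seminorm on $Q$. If they are norms, the extension is a norm.
\item Suppose that they are norms, and that the edge group is finitely generated and undistorted at both ends. Then the word problem of $Q$ is Turing reducible to those of the vertex groups, and the relations of $Q$ reduce to those of the vertex groups.
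\item In the fundamental group of any graph of groups, let $g$ be an element of a vertex group $V$ that is not conjugate in $V$ into an incident edge group. If $h^{-1}gh\in V$, then $h\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider words whose letters are stable letters and elements of vertex groups. The weight of a word is the number of stable letters plus the sum of the seminorms of the other letters. Give an element of $Q$ the infimum of the weights of its words. By the normal form theorem, a word representing an element of a vertex group can be reduced to one letter by multiplying adjacent letters and moving edge group elements across the edge. Neither operation increases the weight. This proves (a).

In (b), a word of length $n$ needs $O(n)$ such operations, and all the elements involved have length $O(n)$. Membership in an undistorted subgroup is decided by a bounded search using the word problem. Each operation costs $O(n)$ edge relators and boundedly many relations of length $O(n)$ in the vertex groups.

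In (c), $g$ fixes exactly one vertex of the Bass--Serre tree, so $h$ fixes it too.
\end{proof}

\subsection{Diagrams}

We use van Kampen diagrams as in \cite[Chapter V]{LS}. An edge or vertex is \emph{interior} if it does not lie on the boundary of the diagram.

\begin{lemma}\label{shell}
Let $\Delta$ be a diagram homeomorphic to a disc, with at least two faces, in which every interior edge separates two different faces. Let $o\in\partial\Delta$. Assume one of the following.
\begin{enumerate}[label=(\Roman*)]
\item Interior vertices have degree at least $4$, and faces with no edge on $\partial\Delta$ have at least four sides.
\item Interior vertices have degree at least $3$, and every face has an edge on $\partial\Delta$.
\end{enumerate}
Then some face has contour $pq^{-1}$, where $p$ is a subpath of $\partial\Delta$ not containing $o$ in its interior, and $q$ consists of one or two interior edges.
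\end{lemma}

\begin{proof}
Move $o$ slightly so that it is not a vertex, and erase the boundary vertices of degree $2$.

(I) Give every corner the angle $\pi/2$. Every vertex has nonpositive curvature, and a face with $m$ sides has curvature $(4-m)\pi/2<2\pi$. The total curvature is $2\pi$, so at least two faces have $m\le3$. Such a face has a side on $\partial\Delta$. Two boundary sides of a face cannot meet at a corner, so it has exactly one, and one or two interior sides. One of these two faces avoids $o$.

(II) The interior edges form a forest, since a cycle of them would enclose a face with no boundary edge. Cut this forest at the boundary vertices. This gives trees whose leaves lie on $\partial\Delta$ and whose other vertices have degree at least $3$. Each tree divides $\Delta$ into regions. Choose a tree $T$ for which the region containing $o$ has as many faces as possible. Every other region of $T$ is then a single face, since otherwise it would contain a better tree. If $T$ is one edge, we are done. If not, $T$ has at least two pairs of consecutive leaves with a common neighbour. One of these pairs bounds a region avoiding $o$.
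\end{proof}

\section{Flow groups}

\subsection{The groups}

Let $B$ be a group with a finite generating set $X$. We treat two oriented graphs $\Theta$ simultaneously.
\begin{description}
\item[Case I] The vertex set is $\Z/8$, and the edges are $i\to i+1$ and $i\to i+3$.
\item[Case II] The vertex set is $\Z/6$, and the edges are $i\to i+1$ and $i\to i+2$. Here $B$ is given as a subgroup of a finitely presented group $J$.
\end{description}
Both graphs are simple. The first is bipartite, and the second is the octahedron. Add a half-edge $e_0$ entering the vertex $0$, and let $E$ be the set of all edges, including $e_0$. The sets $\mathrm{in}(v)$ and $\mathrm{out}(v)$ of incoming and outgoing edges at a vertex $v$ each have at least two elements. Put
\[D_v=B^{\mathrm{in}(v)}*_B B^{\mathrm{out}(v)},\]
where the two direct powers are amalgamated along their diagonals.

In Case I, put $A_v=D_v$, and let $b_e$ be the copy of $b\in B$ in coordinate $e$. In Case II, let $J_v$ be the free product of copies $J_{v,e}$ of $J$, one for each edge $e$ at $v$, and put $A_v=D_v\times J_v$. Then let $b_e$ be the pair consisting of the copy of $b$ in coordinate $e$ of $D_v$ and the copy $b^{v,e}$ of $b$ in $J_{v,e}$. In both cases $B_e=\{b_e:b\in B\}$ is a copy of $B$ in $A_v$. The \emph{flow group} $M=M(B)$ is obtained from the free product of the $A_v$ by identifying the two copies of $B_e$ for each $e\ne e_0$.

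A \emph{letter} of $M$ is either a symbol $b_e$, of \emph{type} $e$ and with \emph{entry} $b$, or an element of some $J_v$. We allow $b=1$. A \emph{$v$-word} is a word whose letters lie in $J_v$ or have types incident to $v$. Thus $M$ is presented by all letters, subject to all $v$-words that are trivial in $A_v$.

\begin{lemma}\label{local}
Let $v$ be a vertex of $\Theta$.
\begin{enumerate}[label=(\alph*)]
\item For distinct edges $e,e'$ at $v$, there is a homomorphism $\pi:A_v\to B\times B$ that kills $J_v$, sends $b_e$ to $(b,1)$ and $b_{e'}$ to $(1,b)$, and sends every other $b_f$ to $(b,1)$, $(1,b)$ or $(1,1)$.
\item If a product of at most three nontrivial letters from the groups $B_e$ is trivial in $A_v$, then these letters have the same type.
\item In Case II, the groups $B_e$ generate their free product in $A_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair consisting of an incoming and an outgoing edge defines a homomorphism $A_v\to D_v\to B$, by projection to these two coordinates. For (a), use two disjoint pairs containing $e$ and $e'$ respectively. In (b), part (a) excludes exactly two types. If there are three types, pair one of them with a fourth edge at $v$. The resulting homomorphism kills exactly two of the three letters, a contradiction. For (c), project to $J_v$.
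\end{proof}

\subsection{Moves}

A word is \emph{short} if it consists of at most two nontrivial letters from the groups $B_e$, of different types. A \emph{move} replaces a nonempty subword $u$ which is a $v$-word by a short $v$-word $u'$ equal to $u$ in $A_v$.

By Lemma \ref{local}(a), the entries of $u'$ are coordinates of $\pi(u)$ for a suitable $\pi$. They are therefore products of the entries of \emph{disjoint} sets of letters of $u$. In particular, a move never increases the number of letters.

A move takes a $v$-word to a $v$-word with the same value in $A_v$. Indeed, a subword which is also a $v'$-word for some $v'\ne v$ has letters of only one type. By Lemma \ref{local}(b), it can only be replaced by their product.

\begin{lemma}\label{moves}
Let $c$ be the empty word or a single nontrivial letter $b_e$. If $w=c$ in $M$, then a sequence of moves takes $w$ to $c$. In Case II, $O(n)$ moves suffice when $w$ has $n$ letters.
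\end{lemma}

\begin{proof}
Take a diagram $\Delta$ for $wc^{-1}$. Each face carries a \emph{colour} $v$ such that its label is a $v$-word trivial in $A_v$. We induct on the pair (number of faces, number of edges), ordered lexicographically. So we may assume that $\Delta$ is minimal for its boundary label. We first establish three properties.

(i) \emph{The two sides of an interior edge have different colours.} Suppose that both have colour $v$. If they are different faces, delete the edge and merge them. If they are the same face, the edge is a bridge leading to a smaller diagram enclosed by that face. The boundary label of this diagram is a $v$-word. By induction, moves take it to the empty word, so it is trivial in $A_v$. Delete the bridge and the enclosed diagram. Either operation contradicts minimality.

Thus the label of an interior edge has as its type the edge of $\Theta$ joining the colours of its two sides.

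(ii) \emph{No interior edge is labelled by a trivial letter.} Otherwise contract the edge or, if it is a loop, delete it together with everything it encloses.

(iii) \emph{No face has two consecutive interior edges of the same type.} Suppose that a face of colour $v$ has such edges $\varepsilon,\varepsilon'$, of a type $e$ joining $v$ to $v'$. Cut off their corner by a new edge, labelled by the product of their labels in $B_e$. Colour the resulting triangle $v'$, and merge it with its neighbour by deleting $\varepsilon$. The new diagram has the same numbers of faces and edges, and $\varepsilon'$ violates (i).

By (i) and (iii), interior vertices have degree at least $3$, and the colours around such a vertex form a closed walk in $\Theta$. In Case I the degree is therefore even. By (ii), (iii) and Lemma \ref{local}, a face with no boundary edge has at least four sides in Case I, and cannot exist in Case II. So Lemma \ref{shell} applies to every maximal disc in $\Delta$ with at least two faces.

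If $\Delta$ is a single vertex, edge or face, at most one move is needed. Otherwise, mark the midpoint of $c$ on the boundary cycle, or the base point if $c$ is empty. The diagram is a tree-like union of maximal discs and of edges lying on no face. Either it is a single disc, or it has an end piece whose boundary path does not contain the mark in its interior. If that piece is an edge or a single face, a move deletes its boundary label from $w$. In the remaining cases, apply Lemma \ref{shell} to the disc, with $o$ its attaching vertex, or the mark if the disc is all of $\Delta$. The label of $p$ is a subword of $w$, and the label of $q$ is short by (ii) and (iii). Replacing the first by the second is a move. In every case the new word has a smaller diagram, which completes the induction.

In Case II, a minimal diagram has at most $n+1$ faces. Each move above removes a face, or shortens the word without adding faces. This gives the bound.
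\end{proof}

Since moves preserve the value of a $v$-word in $A_v$, each $B_e$ embeds in $M$.

\subsection{Conjugating the copies}\label{sharp}

Let $\Gamma$ be a finitely generated group containing $B$, with $\Gamma=B$ in Case II. Form the HNN extension
\[\Gamma^\sharp=\gen{\Gamma*M(B),\ s_e\ (e\in E)\mid s_e^{-1}bs_e=b_e\ (b\in B)}.\]
In Case I, it is obtained from $\Gamma$ by adding the generators $s_e$ and the finitely many \emph{flow relations}
\begin{equation}\label{flow}
[x_e,x'_{e'}]=1,\qquad \prod_{e\in\mathrm{in}(v)}x_e=\prod_{e\in\mathrm{out}(v)}x_e\qquad(x,x'\in X).
\end{equation}
Here $x_e$ stands for $s_e^{-1}xs_e$, the vertex $v$ is arbitrary, and $e\ne e'$ in the first relation both enter or both leave a common vertex. The relations for generators suffice because, given the commutation relations, both products define homomorphisms on $B$.

Consider words in the $s_e^{\pm1}$, the letters of $M$, and the elements of $\Gamma$. An element of $\Gamma$ is its own entry. A \emph{subproduct} of a word is a product, in any order, of some of its entries, with each letter used at most once. Extend $X$ to a finite generating set of $\Gamma$, and let the \emph{cost} of a word in these generators be its number of letters from $X^{\pm1}$.

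\begin{lemma}\label{subproduct}
\begin{enumerate}[label=(\alph*)]
\item If $w$ represents $\gamma\in\Gamma$ in $\Gamma^\sharp$, then $\gamma$ is a subproduct of $w$.
\item Suppose that the entries of $w$ are given by words of total cost at most $n$. There is an algorithm deciding whether $w=1$ in $\Gamma^\sharp$ which uses membership in $B$, the word problem of $J$ in Case II, and the word problem of $\Gamma$ only for words of cost at most $4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w$ has a stable letter, Britton's lemma gives a subword $s_e^{-1}us_e$ or $s_eus_e^{-1}$, where $u$ has no stable letters and represents $b\in B$ or $b_e\in B_e$, respectively. Retract $\Gamma*M$ onto the relevant factor, and in the second case apply Lemma \ref{moves}. This shows that $b$ is a subproduct of $u$. Replace the subword by the letter $b_e$ or $b$, and repeat. When no stable letters remain, retract onto $\Gamma$.

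(b) Carry out this procedure, using normal forms in $\Gamma*M$ and recording each entry as a formal subproduct of $w$. We must decide whether a word in the letters of $M$ represents an element of $B_e$, and find that element. By Lemma \ref{moves}, it suffices to list the words obtainable from it by moves. There are finitely many, since their entries are formal subproducts.

For a $v$-word $u$, Lemma \ref{local}(a) gives finitely many candidates for $u'$. Each is checked by testing $uu'^{-1}=1$ in $A_v$, and the entries of $uu'^{-1}$ have total cost at most $2n$. The component in $J_v$ is tested using $J$. In $D_v$, repeatedly multiply adjacent syllables and move diagonal syllables to the other factor. Every coordinate of every syllable is then a subproduct of $uu'^{-1}$. The only tests compare two such coordinates, or compare one with $1$, so they have cost at most $4n$.
\end{proof}

\section{Initial embedding}

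\subsection{Distortion and the congruence extension property}

\begin{lemma}\label{octa}
In Case II, $B^\sharp$ is finitely presented, $B^\sharp\preceq J$, and $B$ is undistorted in $B^\sharp$.
\end{lemma}

\begin{proof}
Generate $B^\sharp$ by $X$, the $s_e$, and finite generating sets of the $J_v$. By Lemma \ref{subproduct}, $B$ is undistorted and the word problem reduces to that of $J$. It remains to reduce the relations of $B^\sharp$ to those of the $J_v$.

The elements $\tilde x_{v,e}=x_e(x^{v,e})^{-1}$ generate $D_v$. They commute with $J_v$ and satisfy \eqref{flow} at $v$. These are finitely many relations. For a word $r$ of length $n$ over $X^{\pm1}$, we get from $O(n^2)$ of them that
\begin{equation}\label{split}
r(x_e)=r(\tilde x_{v,e})\,r(x^{v,e}).
\end{equation}

Apply the procedure of Lemma \ref{subproduct} to a relation of length $n$. It removes at most $n$ pairs of stable letters. Each removal needs $O(n)$ syllable tests, and each test needs $O(n)$ moves by Lemma \ref{moves}. Every move is a relation of length $O(n)$ in some $A_v=D_v\times J_v$. By Lemma \ref{trees}(b), with the maximum norms on the direct powers, the relations of $D_v$ reduce to those of its coordinate copies of $B$. By \eqref{split}, the relations of $B^\sharp$ therefore reduce to those of $B$ and of the $J_v$.

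Now let $r$ be a relation of $B$. We derive $r=1$ without using the relations of $B$. The last factor in \eqref{split} is a relation of $J_v$. Hence the words $r(x_e)$ satisfy the commutation and product relations \eqref{flow} at every vertex. Write $\alpha_i$, $\beta_i$ and $\omega$ for $r(x_e)$ when $e$ is $i\to i+1$, $i\to i+2$ and $e_0$, respectively. Then $\alpha_i$ commutes with both $\beta_i$ and $\beta_{i-1}$, and
\[\alpha_i\beta_i=\alpha_{i-1}\beta_{i-2}\quad(i\ne0),\qquad \alpha_0\beta_0=\omega\,\alpha_5\beta_4 .\]
Put $\gamma_i=\beta_i\alpha_i\beta_{i-1}$ for even $i$, and $\gamma_i=\beta_{i-1}\alpha_i\beta_i$ for odd $i$. The relations give $\gamma_i=\gamma_{i-1}$ for $i\ne0$, and $\gamma_0=\omega\gamma_5$. So $\omega=1$, and $\omega$ is a conjugate of $r$. This derivation uses $O(|r|^2)$ relations from a fixed finite set, and boundedly many relations of the $J_v$ of length $O(|r|)$.
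\end{proof}

The next step is a simple form of Higman's rope trick.

\begin{lemma}\label{rope}
Let $C$ be a finitely generated subgroup of a finitely presented group $J$, and let $\ell$ be a norm on $C$. Then $C$ embeds with the CEP in a finitely presented group $R\preceq J$, and $\ell$ extends to a norm on $R$.
\end{lemma}

\begin{proof}
Let $Q=C^\sharp$ be given by Lemma \ref{octa}, and choose $\lambda>0$ with $\ell(c)\le\lambda|c|_Q$ for all $c\in C$. Put
\[R=\gen{Q\times C,\ s\mid s^{-1}(c,1)s=(c,c)\ (c\in C)},\]
and embed $C$ as $1\times C$. The norm $\max(\lambda|q|_Q,\ell(c))$ on $Q\times C$ takes the same value at $(c,1)$ and $(c,c)$, and both associated subgroups are undistorted. By Lemma \ref{trees}, $\ell$ extends to a norm on $R$, the word problem of $R$ reduces to that of $J$, and the relations of $R$ reduce to those of $Q$ and $1\times C$.

Let $r$ be a relation of $C$ in its generators $y$. Using $O(|r|^2)$ defining relations, we get
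\[r((1,y))=r((y,1))^{-1}s^{-1}r((y,1))s.\]
So the relations of $1\times C$ reduce to those of $Q$. Hence $R$ is finitely presented and $R\preceq J$. For $N\triangleleft C$, the corresponding HNN extension of $Q\times C/N$ is a quotient of $R$ containing $C/N$. This proves the CEP.
\end{proof}

\subsection{Proof of Theorem C}

Let $G'$ be a copy of $G$, and let $f:G*G'\to G$ be the folding map. Put
\[H_0=\{(d_1,d_2,d_3)\in(G*G')^3: f(d_1)=f(d_2)=f(d_3)\},\qquad C_k=\{d\in H_0:d_k\in G'\}.\]
Embed $G$ and $G'$ diagonally in $H_0$. Then $G$ and the three groups $C_k$ are retracts of $H_0$. Moreover
\[H_0=(N_1\times N_2\times N_3)\rtimes G',\]
where $N_i$ is the copy of $\ker f$ in coordinate $i$. Let $Y$ be a finite generating set of $G$, and let $n_{i,y}$ be $yy'^{-1}$ in coordinate $i$. Then $H_0$ is generated by the $y'$ and the $n_{i,y}$, and $C_k$ is generated by the $y'$ and the $n_{i,y}$ with $i\ne k$.

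The relations of $H_0$ reduce to those of the $C_k$. Indeed, a relation of length $n$ is freely equal to a product of at most $n$ conjugates $un_{i,y}^{\pm1}u^{-1}$, followed by a word $u_0$. Here the words $u$ and $u_0$ are in the letters $y'$ and have length at most $n$. Commuting two of these conjugates with different indices $i$ is a relation of length $O(n)$ in some $C_k$. After $O(n^2)$ such steps the word becomes $w_1w_2w_3u_0$, with $w_i$ representing an element of $N_i$. Each of the four factors is trivial, and is freely equal to a relation of length at most $2n$ in some $C_k$.

We have $C_k\le H_0\le(J*J)^3\preceq J$. Apply Lemma \ref{rope} to $C_k$, with the restriction of $|\cdot|_{H_0}$ as its norm, to get $R_k\preceq J$. Let $H$ be the result of amalgamating $R_1,R_2,R_3$ to $H_0$ along $C_1,C_2,C_3$. Three applications of Lemma \ref{trees} show that $H_0$ is undistorted in $H$ and that the word problem of $H$ reduces to that of $J$. They also show that the relations of $H$ reduce to those of $H_0$ and the $R_k$, and hence to those of the $R_k$ alone. So $H$ is finitely presented, $H\preceq J$, and $G$ is undistorted in $H$.

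If $d\in H_0$ conjugates a nontrivial element of $G$ into $G$, then each $d_i$ lies in the free factor $G$, so $d\in G$. Looking at coordinate $k$ shows that no nontrivial element of $G$ is conjugate in $H_0$ into $C_k$. By Lemma \ref{trees}(c), $G$ is malnormal in $H$.

Let $N\triangleleft G$. The map $H_0\to G/N$ induced by $f$ restricts to an epimorphism $C_k\to G/N$. By the CEP, this extends to a homomorphism from $R_k$ to a group $\bar R_k$ containing $G/N$. Together these give a homomorphism from $H$ to the amalgam of the $\bar R_k$ over $G/N$, whose kernel meets $G$ in $N$.

The last sentence of Theorem C now follows from \cite{BORS}. \qed

\section{The main construction}

Sections 5--7 prove the following statement.

\begin{proposition}\label{main}
Let $\rho:G\to K$ be a homomorphism of finitely generated groups. Then $G$ embeds in a finitely generated group $H=H(\rho)$, and $\rho$ extends to an epimorphism $H\to K$, so that:
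\begin{enumerate}[label=(\alph*)]
\item if $G$ and $K$ are finitely presented, so is $H$;
\item if $\rho$ is injective, then $G$ is malnormal in $H$;
\item if $K=1$, then $G$ is undistorted and has the CEP in $H$;
\item the word problem of $H$ is Turing reducible to those of $G$ and $K$ together;
\item the kernel of $H\to K$ is of type $\FP_\infty$.
\end{enumerate}
\end{proposition}

From now on, all flow groups are those of Case I.

\subsection{The group $\Gamma$}

Fix a presentation of $G$ on a finite set $Y$, and a finite symmetric generating set $U$ of $K$ with $1\notin U$. For a prime $p>1000$, put $X=\Z/p\times\{1,\dots,1000\}$. Consider the $p^2$ positive words
\[(\alpha+\beta,1)(\alpha+2\beta,2)\cdots(\alpha+1000\beta,1000)\qquad(\alpha,\beta\in\Z/p).\]
Each has $1000$ distinct letters, and any two of its letters determine it. Since $|X|$ is linear in $p$, for large $p$ we can choose distinct words $W_i$ from this list for all $i\in Y\sqcup E\sqcup X\sqcup(U\times X)$.

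Let $\varphi$ be the endomorphism of $K*F(X)$ that is the identity on $K$ and sends $x$ to $W_x$. Let $\mathcal R$ consist of:
\begin{enumerate}[label=(R\arabic*)]
\item the words $u^{-1}x^{-1}u\,W_{u,x}$, for $u\in U$ and $x\in X$;
\item the defining relators of $G$, with each $y\in Y$ replaced by $W_y\,\rho(y)$;
\item the relators given by \eqref{flow}, with each $x_e$ replaced by $W_e^{-1}W_xW_e$.
\end{enumerate}
Let $\mathcal N$ be the normal closure of $\bigcup_{n\ge0}\varphi^n(\mathcal R)$, and put $\Gamma=(K*F(X))/\mathcal N$. Then $\varphi$ induces an endomorphism of $\Gamma$, again denoted by $\varphi$.

Killing $X$ defines a retraction $\Gamma\to K$, and composing it with $\varphi$ does not change it. By (R1), the subgroup $B=\gen X$ is normal in $\Gamma$, so it is the kernel of this retraction.

\subsection{A small cancellation presentation}

Let $\bar\Gamma$ be a copy of $\Gamma$, with elements $\bar\gamma$, and identify $K$ with its copy in $\bar\Gamma$. Form $\bar\Gamma^\sharp$ with respect to $\bar B$ as in Section \ref{sharp}, and put $P=G*\bar\Gamma^\sharp$. The group $P$ is generated by $U$ and the family $Z$ of elements
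\[z_y=y\rho(y)^{-1},\qquad z_e=s_e,\qquad z_x=\bar x\qquad(y\in Y,\ e\in E,\ x\in X).\]
Let $\Psi$ be the free product of $P$ and the infinite cyclic groups $\gen x$, $x\in X$. By the \emph{Rips relators} we mean the elements $z_i^{-1}W_i$ of $\Psi$ together with the words (R1).

\begin{lemma}\label{self}
The quotient of $\Psi$ by the Rips relators is isomorphic to $\Gamma$. The isomorphism fixes $K$ and $X$, and sends $\bar\gamma$ to $\varphi(\gamma)$ and $y$ to $W_y\rho(y)$.
\end{lemma}

\begin{proof}
Use the relators $z_i^{-1}W_i$ to eliminate the generators $y$, $s_e$ and $\bar x$. The relators of $G$ become (R2), the flow relators become (R3), and the relators of $\bar\Gamma$ become $\varphi(\mathcal N)$. The normal closure of $\mathcal R\cup\varphi(\mathcal N)$ is $\mathcal N$.
\end{proof}

A Rips relator has between $1000$ and $1003$ syllables. At most two of them lie in $P$, and all but at most three are positive letters of $X$. A \emph{segment of length $m$} is a sequence of $m$ consecutive syllables of a cyclic permutation of a Rips relator or its inverse.

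\begin{lemma}\label{green}
The normal form of every nontrivial element of the kernel of $\Psi\to\Gamma$ contains a segment of length $950$. In particular, $P$ embeds in $\Gamma$.
\end{lemma}

\begin{proof}
Among any six consecutive syllables of a cyclic Rips relator, there are two adjacent letters of its word $W_i$. These determine the relator, its orientation, and their position in it. A common prefix of length at least $8$ of two elements of the symmetrized set contains six complete syllables of both, so the two elements coincide. Thus pieces have length at most $7$, and $C'(1/100)$ holds over the free product.

By Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS}, if $C'(\lambda)$ holds with $\lambda\le1/6$, then the normal form of a nontrivial element of the normal closure contains a subword of a cyclically reduced relator $r$ of length greater than $(1-3\lambda)|r|$. Here this exceeds $970$.
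\end{proof}

We now regard $P$ as a subgroup of $\Gamma$. So $G\le\Gamma$, the retraction $\Gamma\to K$ restricts to $\rho$ on $G$, and $\varphi$ is an isomorphism from $\Gamma$ onto $\bar\Gamma$.

A \emph{shortening} replaces a segment of length $900$ by the inverse of its complement in the relator. It removes at least $898$ letters of $X^{\pm1}$. It introduces at most $103$ letters of $(X\cup U\cup Z)^{\pm1}$, at most one of which is from $Z^{\pm1}$.

\subsection{The group $H$}

Define
\[H=\gen{\Gamma,t\mid t^{-1}\gamma t=\varphi(\gamma)\ (\gamma\in\Gamma)}.\]
Every element of $H$ has the form $t^i\gamma t^{-j}$ with $i,j\ge0$ and $\gamma\in\Gamma$. The retraction onto $K$ extends to $H$ by $t\mapsto1$. Its kernel is the ascending HNN extension $\hat B=\gen{B,t}$ of $B$.

The relators $\varphi^n(\mathcal R)$ are conjugates of $\mathcal R$ by powers of $t$. So $H$ is presented on $U\cup X\cup\{t\}$ by the relators of $K$, the set $\mathcal R$, and one conjugation relation for each element of $U\cup X$. This proves Proposition \ref{main}(a).

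\section{Properties of the embedding}

\subsection{Malnormality}

\begin{lemma}\label{Pmal}
$P$ is malnormal in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $h\notin P$ conjugates a nontrivial element of $P$ into $P$. Choose $w\in\Psi$ with the fewest syllables among the elements mapping into $PhP$. The first and last syllables of $w$ are not in $P$. Also, $w$ contains no segment of length $502$, since such a segment is more than half of a relator.

For some nontrivial $q,q'\in P$, the normal form $w^{-1}qwq'$ is trivial in $\Gamma$, so it contains a segment of length $950$. This segment must include $q$ and at least $447$ syllables on each side of $q$. Syllables at equal distances from $q$ are mutually inverse. But all except at most three syllables of a segment are letters of $X^{\pm1}$ of the same sign. This is a contradiction.
\end{proof}

\begin{lemma}\label{descent}
If $\gamma\in\Gamma\setminus B$ and $h\in\Gamma$ satisfy $h^{-1}\varphi(\gamma)h\in\varphi(\Gamma)$, then $h\in\varphi(\Gamma)$.
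\end{lemma}

\begin{proof}
By Lemma \ref{Pmal}, $h\in P$, and so $h$ lies in the free factor $\bar\Gamma^\sharp$. The associated subgroups of this HNN extension have trivial image in $K$, whereas $\bar\gamma$ does not. By Lemma \ref{trees}(c), $h\in\bar\Gamma*M(\bar B)$, and therefore $h\in\bar\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(b)]
Let $h^{-1}gh=g'$ with $g,g'\in G\setminus\{1\}$. Write $h=t^i\gamma t^{-j}$ with $i+j$ minimal. Then
\[\gamma^{-1}\varphi^i(g)\gamma=\varphi^j(g').\]
Since $\rho$ is injective, no $\varphi^n(g)$ lies in $B$. If $i,j\ge1$, Lemma \ref{descent} gives $\gamma=\varphi(\gamma')$. Then $h=t^{i-1}\gamma't^{-(j-1)}$, contradicting minimality.

In the remaining cases, $\gamma\in P$ by Lemma \ref{Pmal}. Nontrivial elements of the two free factors of $P$ are not conjugate in $P$, so $i=j=0$. Finally $\gamma\in G$, since $G$ is a free factor of $P$.
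\end{proof}

\subsection{Distortion and the congruence extension property}

\begin{proof}[Proof of Proposition \ref{main}(c)]
Here $K=1$ and $U=\emptyset$. A quotient $G/N$ has a presentation on the same set $Y$ that includes the relators of $G$. Running the construction on it, with the same words $W_i$, gives a quotient of $H$ containing $G/N$. This proves the CEP.

Put $\Sigma=\bigcup_{j\ge0}\varphi^j(X)$ and $\Sigma'=Y\cup\{s_e:e\in E\}\cup\varphi(\Sigma)$. These generate $\Gamma$ and $P$, respectively. We have $\Sigma\subseteq X\cup\Sigma'$ and $Z\subseteq\Sigma'$.

Let $q\in P$, and let $w\in\Psi$ be a preimage of $q$ of least length over $X\cup\Sigma'$. If $w\notin P$, then Lemma \ref{green}, applied to $wq^{-1}$, gives a segment of length $949$ in $w$. A shortening then decreases the length, which is impossible. Hence $w=q$, and $|q|_{\Sigma'}\le|q|_\Sigma$.

Retract $P$ onto its two free factors, and apply Lemma \ref{subproduct}(a) in $\bar\Gamma^\sharp$. This gives
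\[|g|_Y\le|g|_{\Sigma'}\le|g|_\Sigma\quad(g\in G),\qquad |\gamma|_\Sigma\le|\varphi(\gamma)|_{\Sigma'}\le|\varphi(\gamma)|_\Sigma\quad(\gamma\in\Gamma).\]
Now let $g\in G$ be represented by a word of length $n$ over $X\cup\{t\}$. Its exponent sum in $t$ is zero. So $\varphi^n(g)=t^{-n}gt^n$ is a product of at most $n$ elements $t^{-j}x^{\pm1}t^j$ with $j\ge0$. Therefore
\[|g|_Y\le|g|_\Sigma\le|\varphi^n(g)|_\Sigma\le n.\qedhere\]
\end{proof}

\subsection{The word problem}

\begin{proof}[Proof of Proposition \ref{main}(d)]
A word in the generators of $H$ can be effectively rewritten as $t^i\gamma t^{-j}$. It is trivial exactly when $i=j$ and $\gamma=1$ in $\Gamma$. We solve the word problem of $\Gamma$ by recursion on the cost $n$ of a word over $U\cup X$, that is, on its number of letters from $X^{\pm1}$. For $n=0$, use the word problem of $K$.

Let $n\ge1$, and regard the word as an element of $\Psi$. Compute its normal form, perform a shortening if possible, and repeat. By Lemma \ref{green}, the word is trivial in $\Gamma$ exactly when this process ends with the empty word. Each shortening lowers the number of letters from $X^{\pm1}$ by at least $795$, and introduces at most one letter from $Z^{\pm1}$.

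The process asks whether syllables in $P$ are trivial. If $n\ge898$, it also asks whether they equal given elements of $(U\cup Z)^{\pm1}$. Each question is thus an instance of the word problem of $P$, for a word over $U\cup Z$ with some number $m$ of letters from $Z^{\pm1}$. If $n<898$ then $m=0$, and otherwise $m\le n/795+1\le n/400$.

Since $P=G*\bar\Gamma^\sharp$, such a question reduces to the word problem of $G$ and to questions in $\bar\Gamma^\sharp$ whose entries have total cost at most $m$. Membership in $B$ is decided in $K$. By Lemma \ref{subproduct}(b), the remaining questions are instances of the word problem of $\Gamma$ of cost at most $4m\le n/100<n$. So the recursion terminates.
\end{proof}

\section{Finiteness}

As noted in the introduction, the argument of this section follows \cite{OA1,BM}.

\subsection{Uniform fillings}

For a group $Q$ and a finite symmetric subset $S$ containing $1$, let $V_S(Q)$ be the simplicial set of tuples $(q_0,\dots,q_k)$ with $q_i^{-1}q_j\in S$ for all $i,j$. Its integral chain groups are finitely generated free $\Z Q$-modules. As $S$ grows, the chain complexes exhaust the standard resolution of $\Z$. A homomorphism carrying $S$ into $T$ induces a map $V_S\to V_T$. For $Q=B$ we write $V_S$, and we always assume $X\subseteq S$, so that $V_S$ is connected.

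\begin{lemma}\label{fill}
For every $k\ge0$ there is $n\ge0$ with the following property. For each $S$ there is $S'$ such that $\varphi^n$ induces the zero map $H_j(V_S)\to H_j(V_{S'})$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
For $k=0$ take $n=0$. Suppose that $n$ works for $k-1$; we show that $2n+1$ works for $k$. Given $S$, choose $S_1$ and $S_2$ so that both maps $V_S\to V_{S_1}\to V_{S_2}$ induced by $\varphi^n$ vanish on $H_j$ for $1\le j<k$.

For a connected simplicial set $V$, let $L(V)$ be the kernel of the map $H_k(V\times V)\to H_k(V)^2$ given by the two projections. The K\"unneth theorem gives a natural exact sequence
\[0\to\bigoplus_{\substack{i+j=k\\ i,j\ge1}}H_i(V)\otimes H_j(V)\to L(V)\to\bigoplus_{\substack{i+j=k-1\\ i,j\ge1}}\operatorname{Tor}(H_i(V),H_j(V))\to0.\]
Each of our two maps vanishes on both outer terms. Their composite therefore vanishes on $L(V_S)$.

Let $\Delta,\iota_1,\iota_2:V\to V\times V$ be the diagonal and the two coordinate inclusions. For $z\in H_k(V_S)$, the class $\Delta_*z-\iota_{1*}z-\iota_{2*}z$ lies in $L(V_S)$. Hence $z'=\varphi^{2n}_*z\in H_k(V_{S_2})$ satisfies
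\[\Delta_*z'=\iota_{1*}z'+\iota_{2*}z'.\]
Let $\alpha,\beta:B\to M(B)$ be homomorphisms with commuting images, and let $\alpha\beta$ be their pointwise product. Applying the homomorphism $(b,b')\mapsto\alpha(b)\beta(b')$ gives $(\alpha\beta)_*z'=\alpha_*z'+\beta_*z'$ in $H_k(V_T(M(B)))$, whenever $T\supseteq\alpha(S_2)\beta(S_2)$.

Let $\zeta_e$ be the image of $z'$ under $b\mapsto b_e$. For one sufficiently large $T$, independent of $z$, the flow relations now give
\[\sum_{e\in\mathrm{in}(v)}\zeta_e=\sum_{e\in\mathrm{out}(v)}\zeta_e\qquad\text{in }H_k(V_T(M(B)))\]
at every vertex $v$. Summing over $v$ yields $\zeta_{e_0}=0$.

The subgroup $M(\bar B)$ of $\Gamma$ is generated by conjugates of $\varphi(B)$, so it lies in $B$. Conjugating it by $s_{e_0}^{-1}$ gives a homomorphism $M(B)\to B$ sending $b_{e_0}$ to $\varphi(b)$. Thus $\varphi^{2n+1}_*z=0$ in $H_k(V_{S'})$, for some $S'$ independent of $z$. In degrees $1\le j<k$, the map already vanishes on reaching $V_{S_1}$.
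\end{proof}

\subsection{The kernel}

We use the Bieri--Eckmann criterion \cite[Theorem VIII.4.8]{Br}: a finitely generated group $Q$ is of type $\FP_\infty$ if $H_k(Q;\prod_I\Z Q)=0$ for all $k\ge1$ and all sets $I$.

\begin{proof}[Proof of Proposition \ref{main}(e)]
The kernel $\hat B$ is generated by $X$ and $t$. Put $\Pi=\prod_I\Z\hat B$, a right $\hat B$-module. The Mayer--Vietoris sequence of the HNN extension is
\[H_k(B;\Pi)\xrightarrow{1-\tau}H_k(B;\Pi)\to H_k(\hat B;\Pi)\to H_{k-1}(B;\Pi)\xrightarrow{1-\tau}H_{k-1}(B;\Pi),\]
where $\tau$ is induced on chains by $m\otimes c\mapsto mt\otimes\varphi(c)$.

The chain groups of $V_S$ are finitely generated and free over $\Z B$, and $\Z\hat B$ is free over $\Z B$. Therefore
\[H_k(B;\Pi)=\varinjlim_S\ \prod_I\bigl(\Z\hat B\otimes_{\Z B}H_k(V_S)\bigr).\]
For $k\ge1$, Lemma \ref{fill} shows that $\tau$ is nilpotent, so $1-\tau$ is bijective. For $k=0$ this group is $\prod_I\Z[\hat B/B]$, and $\tau$ sends $hB$ to $htB$ in each coordinate. This raises the exponent sum in $t$ by one, so $1-\tau$ is injective. Hence $H_k(\hat B;\Pi)=0$ for all $k\ge1$.
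\end{proof}

\section{Proofs of Theorems D and A}

\begin{proof}[Proof of Theorem D]
Apply Proposition \ref{main} to $G\to1$, and call the resulting group $K$. It is of type $\FP_\infty$, it contains $G$ as an undistorted subgroup with the CEP, and its word problem is Turing reducible to that of $G$.

Apply Proposition \ref{main} again, to the inclusion $\rho:G\to K$, and put $H=H(\rho)$. This group is an extension of one group of type $\FP_\infty$ by another, so it is of type $\FP_\infty$. The subgroup $G$ is malnormal in $H$ by part (b).

The epimorphism $H\to K$ carries $G\le H$ identically onto $G\le K$. It is Lipschitz, so $G$ is undistorted in $H$. Taking preimages of normal subgroups of $K$ shows that $G$ has the CEP in $H$. The word problem of $H$ reduces to that of $G$ by part (d), and the converse reduction holds because $G\le H$.

If $G$ is finitely presented, so are $K$ and $H$ by part (a). A finitely presented group of type $\FP_\infty$ is of type $\F_\infty$ \cite[Section VIII.7]{Br}.
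\end{proof}

\begin{proof}[Proof of Theorem A]
A group of type $\F_\infty$ is finitely presented, so its finitely generated subgroups are recursively presented.

Conversely, let $G$ be finitely generated and recursively presented. By Clapham's theorem, $G$ embeds in a finitely presented group $J$ whose word problem has the same Turing degree. Theorem C then gives an embedding satisfying (2)--(5) of $G$ into a finitely presented group $H_1$. Theorem D gives an embedding satisfying (1)--(5) of $H_1$ into a group $H$. Since (2)--(5) are transitive, the composite satisfies all five conditions.
\end{proof}

\end{document}
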